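\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{theoremDH}{Theorem (Dolbeault--Henkin, Dinh)}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{question}{Question}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}

\title{A local proof of Dinh's criterion for boundaries of holomorphic chains in projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent
\textbf{Abstract.} Let $\Gamma$ be a $C^2$ submanifold of dimension $2p-1\geq3$ of a linearly concave domain of $\CP^n$. Suppose that a real hypersurface of $(n-p+1)$-planes cuts $\Gamma$ transversally, along curves that cover a dense open subset of $\Gamma$, bound holomorphic chains and are nowhere real analytic. Dinh proved that $\Gamma$ then bounds a holomorphic chain. The point is to show that $\Gamma$ is maximally complex, after which the generalized Dolbeault--Henkin theorem applies. We give a short proof of maximal complexity, based on Baire's theorem and the maximum principle in one variable. It needs no Stein neighborhoods, no moment conditions and no continuity of the chains with respect to the plane. It also shows that this part of the theorem is purely local.
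}

\section{Results}

The boundary problem asks which closed oriented real submanifolds $\Gamma$ of dimension $2p-1$ bound holomorphic $p$-chains. In $\C^n$ the answer for curves is the moment condition, which goes back to Wermer \cite{Wermer}. For $p\geq2$, Harvey and Lawson \cite{HL} showed that a compact $\Gamma\subset\C^n$ bounds exactly when it is \emph{maximally complex}, that is, when each tangent space contains a complex subspace of dimension $p-1$. In $\CP^n$ one must also require that enough linear slices of $\Gamma$ bound \cite{DH,Dinh1}. Dinh then found that, for slices that are nowhere real analytic, maximal complexity can be dropped from the hypotheses, first in the affine setting \cite{Dinh2} and then in $\CP^n$ \cite{Dinh3}. We give a simpler proof of the projective theorem.

The Grassmannian $\G(n-p+2,n+1)$ parametrizes the projective $(n-p+1)$-planes $\PP_\nu$ of $\CP^n$. An open set $X\subset\CP^n$ is \emph{$(n-p+1)$-linearly concave} if it is swept out by a continuous family of such planes, and we then write $X^*=\{\nu:\PP_\nu\subset X\}$. A \emph{holomorphic $p$-chain} is a locally finite integer combination of analytic sets of pure dimension $p$. Boundaries are taken in the sense of currents. Real hypersurfaces of the Grassmannian are nonempty and need only be of class $C^1$.

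\begin{theorem}[{\cite[Th\'eor\`eme 1]{Dinh3}}]
Let $X\subset\CP^n$ be an $(n-p+1)$-linearly concave open set. Let $\Gamma$ be a finite integer combination of disjoint closed oriented $C^2$ submanifolds of $X$ of dimension $2p-1\geq3$. Assume that a real hypersurface $V$ of $X^*$ has the following properties.
\begin{enumerate}
\item The planes $\PP_\nu$, $\nu\in V$, cover a dense open subset of $\Gamma$.
\item Each of these planes is transversal to $\Gamma$.
\item For $\nu\in V$, the slice $\Gamma\cap\PP_\nu$ bounds a holomorphic $1$-chain of $\PP_\nu\setminus\Gamma$.
\item For $\nu\in V$, this slice has no nonempty real analytic open subset.
\end{enumerate}
Then $\Gamma$ bounds a holomorphic $p$-chain of $X\setminus\Gamma$ whose mass is locally finite in $X$.
\end{theorem}

An example of Henkin shows that condition 4 cannot be removed \cite[Exemple 1]{Dinh3}. Like the original proof, ours passes from maximal complexity to the chain by the following earlier theorem.

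\begin{theoremDH}
Let $X$ and $\Gamma$ be as in Theorem 1, and suppose that $\Gamma$ is maximally complex. If a real hypersurface $V$ of $X^*$ satisfies conditions 2 and 3, then $\Gamma$ bounds a holomorphic $p$-chain of $X\setminus\Gamma$ whose mass is locally finite in $X$.
\end{theoremDH}

This is the main theorem of \cite{Dinh1}, which generalizes \cite{DH} and allows any $(p-2)$-generic set $V$. We have stated the special case recorded and used in \cite[\S\S1, 3]{Dinh3}. What Theorem 1 adds to it is that $\Gamma$ is automatically maximally complex. We prove this from weaker, local hypotheses.

\begin{theorem}
Let $\Gamma$ be a closed $C^2$ submanifold of dimension $2p-1\geq3$ of an arbitrary open set $X\subset\CP^n$, and let $V$ be a real hypersurface of $\G(n-p+2,n+1)$. Assume that for every $\nu\in V$:
\begin{enumerate}
\item[(a)] $\PP_\nu$ is transversal to $\Gamma$;
\item[(b)] the curve $\gamma_\nu:=\Gamma\cap\PP_\nu$ lies in the closure of an analytic subset of pure dimension $1$ of $(X\cap\PP_\nu)\setminus\Gamma$;
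\item[(c)] $\gamma_\nu$ has no nonempty real analytic open subset.
\end{enumerate}
Then $\Gamma$ is maximally complex at every point of $\gamma_\nu$, for every $\nu\in V$.
\end{theorem}

\begin{remark}
The proof of maximal complexity in \cite{Dinh3} is global. It constructs Stein neighborhoods of bordered complex curves, using theorems of Siu, Grauert and Alexander (see \cite{DF} for a later construction when the boundary is $C^2$). It shows, through a system of differential equations, that the chains vary continuously along a large subset of $V$. It then differentiates moment conditions and applies an extension theorem for orthogonal measures.

We replace these steps by one observation. Near a suitable point, the slices are edges of uniformly bounded holomorphic half-discs. Their difference quotients of step $t$ are trivially $O(1/t)$. On the edge they give the first variation of the slice up to $O(t)$, because $\Gamma$ is $C^2$. By the two-constants theorem, the second estimate prevails near the edge.
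\end{remark}

Several ideas are borrowed. The plan of eliminating the complex linear part of the variation, so that a conjugate coordinate extends holomorphically, and of concluding by reflection, is Dinh's \cite{Dinh2,Dinh3}. A countable decomposition of $V$ also appears in \cite{Dinh3}. Lemma 1 is a weak form of the classical boundary regularity theorem \cite{HL,Chirka}, proved here by standard arguments. Combining Baire's theorem with harmonic measure estimates is familiar from the theory of separate analyticity. For real analytic data, related criteria were obtained by a different method by Agranovsky \cite{Agranovsky}.

\section{Proof of Theorem 2}

Let $\zeta$ be a $C^2$ complex function on a compact interval $J$, with $\re\zeta(s)=s$, and let $\delta\neq0$ be real. We call
$$\Omega(\zeta,J,\delta):=\{\zeta(s)+i\tau\delta:\ s\in J,\ 0\leq\tau\leq1\}\subset\C$$
a \emph{collar} with \emph{base} $\zeta(J)$. For a collar $\Omega$, we denote by $\A(\Omega)$ the space of scalar or vector functions that are continuous on $\Omega$ and holomorphic in its interior. The first coordinate of a vector $Z\in\C^m$ is written $Z_1$.

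\begin{lemma}
Let $U\subset\C^m$ be open, $m\geq2$, and let $I$ be an open interval. Let $Z:I\to U$ be a $C^2$ map with $\re Z_1(s)=s$, whose image $\gamma$ is closed in $U$. Suppose that $\gamma$ lies in the closure of an analytic subset $S$ of pure dimension $1$ of $U\setminus\gamma$. Then there are an interval $J\subset I$ with rational endpoints, a rational $\delta\neq0$ and a map $f\in\A(\Omega(Z_1,J,\delta))$ with values in $U$, such that $f\circ Z_1=Z$ on $J$.
\end{lemma}

\begin{proof}
Write $z=(x,y)\in\C\times\C^{m-1}$, and let $\Sigma_x$ be the fiber over $x$ of the set $\Sigma:=S\cup\gamma$, which is closed in $U$. This fiber is countable unless it contains one of the countably many irreducible components of $S$. So we can choose $(x^0,y^0)\in\gamma$ with $\Sigma_{x^0}$ countable, and then a small ball $D$ centered at $y^0$ whose boundary misses $\Sigma_{x^0}$. Take two collars $\Omega^\pm=\Omega(Z_1,J,\pm\delta)$, with base $\sigma$, whose union $\Delta$ is a neighborhood of $x^0$. If they are small enough, then
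$$\Delta\times\overline D\subset U,\qquad \Sigma\cap(\Delta\times\partial D)=\emptyset,\qquad Z(J)\subset\Delta\times D.$$
Replace $\Sigma$ by the compact set $\Sigma\cap(\Delta\times D)$. Each fiber is now compact, and analytic outside one point $y^*$. It contains no complex curve, by the maximum principle for $|y-y^*|^2$. Hence all fibers are countable.

Over the interior of $\Omega^+$, the set $\Sigma$ is a finite branched covering, possibly empty. Its fiber $\{y_1(x),\dots,y_N(x)\}$, counted with multiplicities, is a continuous function of $x$ with values in the symmetric power of $\overline D$. At a point $x\in\sigma$ the cluster set of this function is compact and connected. It is also countable, since it consists of $N$-tuples of points of $\Sigma_x$. It is therefore a single point, and the function extends continuously to $\sigma$.

Choose a linear form $\lambda$ that is injective on one unramified fiber. The discriminant $\prod_{j\neq k}\lambda(y_j-y_k)$ is holomorphic, not identically zero, and continuous up to $\sigma$. So it cannot vanish on a whole subarc of $\sigma$. The same holds for $\Omega^-$. After shrinking $J$ and $\delta$, neither discriminant vanishes, and the sheets are graphs of finitely many maps $y_j^\pm\in\A(\Omega^\pm)$.

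Since no fiber contains a curve, the projection $(x,y)\mapsto x$ is open on $S$ in the interior of $\Delta\times D$. There the graphs therefore contain $\overline S$, and hence $\gamma$. Thus the interior of $J$ is covered by the finitely many closed sets on which $Z=(Z_1,y_j^\pm\circ Z_1)$. One of them contains an interval. We take $f(x)=(x,y_j^\pm(x))$ on a collar with rational data over that interval.
\end{proof}

\begin{lemma}
Let $Z:J\to\C^m$ be $C^2$, with $\re Z_1(s)=s$ and $|Z'|,|Z''|\leq K$. Let $\Omega=\Omega(Z_1,J,\delta)$ with $\delta>0$, and let $f\in\A(\Omega)$ satisfy $|f|\leq K$ and $f\circ Z_1=Z$. If $J'$ is a compact interval in the interior of $J$, then
$$\Big|f(x)-Z(s)-(x-Z_1(s))\frac{Z'(s)}{Z_1'(s)}\Big|\leq C\,|x-Z_1(s)|^2\qquad(x\in\Omega,\ s\in J'),$$
where $C$ depends only on $K,J,J',\delta$.
\end{lemma}

\begin{proof}
Fix $s$, put $\xi=x-Z_1(s)$, and call $R(x)$ the vector on the left. Note that $|Z_1'|\geq1$. On the base, $R=O(|\xi|^2)$ by Taylor's formula. The same estimate holds on the other three sides, where $R$ is bounded and $|\xi|$ is bounded below.

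On $\Omega$ we have $\im\xi\geq-K|\re\xi|$. For $\varepsilon>0$ this gives $\varepsilon\leq(1+K)|\xi+i\varepsilon|$, and so $|\xi|\leq(2+K)|\xi+i\varepsilon|$. Hence $R/(\xi+i\varepsilon)^2$ belongs to $\A(\Omega)$ and is bounded on $\partial\Omega$ independently of $\varepsilon$. Apply the maximum principle and let $\varepsilon\to0$.
\end{proof}

\begin{lemma}
Let $\psi$ be a function on the base $\sigma$ of a collar $\Omega$. Suppose that for every small $t>0$ there is $\psi_t\in\A(\Omega)$ with
$$|\psi_t|\leq C/t\ \text{ on }\Omega,\qquad|\psi_t-\psi|\leq Ct\ \text{ on }\sigma.$$
If $x^0\in\sigma$ is not an endpoint, then $\psi$ has a continuous extension to a neighborhood of $x^0$ in $\Omega$, holomorphic in the interior.
\end{lemma}

\begin{proof}
Let $\omega$ be the harmonic measure of $\sigma$ in $\Omega$. The function $\psi_t-\psi_{t/2}$ is bounded by $3Ct$ on $\sigma$ and by $3C/t$ on $\Omega$. The two-constants theorem, that is, the maximum principle for $\log|\psi_t-\psi_{t/2}|$, gives
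$$|\psi_t-\psi_{t/2}|\leq3C\,t^{2\omega-1}.$$
Near $x^0$ we have $\omega\geq3/4$. There the sequence $\psi_{2^{-k}}$ converges uniformly, and its limit equals $\psi$ on $\sigma$.
\end{proof}

We now prove Theorem 2. Put $m=n-p+1$ and $q=p-1$. Suppose that $\Gamma$ is not maximally complex at a point $o\in\gamma_{\nu_0}$, with $\nu_0\in V$. Then $\Gamma$ is not a real hypersurface, so $m\geq2$. We shall find a real analytic arc in one of the slices.

\medskip\noindent\emph{Step 1. Half-discs of uniform size.}
Choose affine coordinates $(z,w)\in\C^m\times\C^q$ centered at $o$, such that $\PP_{\nu_0}=\{w=0\}$ and $\re z_1$ is a local coordinate on $\gamma_{\nu_0}$. The planes near $\PP_{\nu_0}$ are the graphs $w=a(z)$, where $a$ lies in the vector space $E$ of complex affine maps $\C^m\to\C^q$. We use $E$ as a chart of the Grassmannian.

By (a) and the implicit function theorem, there are a ball $U\subset\C^m$, an open interval $I$ and a ball $E_0\subset E$, all centered at $0$, with the following property. For $(s,a)\in I\times E_0$, exactly one point $z=Z(s,a)$ of $U$ satisfies
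$$\re z_1=s,\qquad(z,a(z))\in\Gamma,$$
and the map $Z$ is $C^2$. We take these sets so small that the graphs over $U$ lie in $X$ and that $\Gamma$ is maximally complex at none of the points $(Z,a(Z))$. We may also assume that a constant $K$ bounds $|z|$ on $U$ and the first and second derivatives of $Z$.

For each $a\in V\cap E_0$, hypothesis (b) lets us apply Lemma 1 to $Z(\cdot,a)$ in $U\cap\{\re z_1\in I\}$. There are only countably many pairs $(J,\delta)$. By Baire's theorem, one pair serves for all $a$ in a dense subset $W$ of some nonempty open subset of $V\cap E_0$. So for $a\in W$ we have a map
$$f_a\in\A(\Omega_a),\qquad\Omega_a:=\Omega(Z_1(\cdot,a),J,\delta),$$
with $|f_a|\leq K$ and $f_a(Z_1(s,a))=Z(s,a)$ for $s\in J$. Nothing is assumed about how $f_a$ depends on $a$.

Replacing $w$ by $w-a_0(z)$, for some $a_0\in W$, translates $E$ and lets us assume that $0\in W$. Replacing $z_1$ by $-z_1$ if necessary, we may assume that $\delta>0$.

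\medskip\noindent\emph{Step 2. The variation of the slice.}
Regard $w\in\C^q$ as a constant element of $E$. Then $(s,w)\mapsto(Z(s,w),w)$ is a local parametrization of $\Gamma$. By the uniqueness of $Z$, for small $a$ we have $Z(s,a)=Z(s,w)$ with $w=a(Z(s,a))$. Writing $z=Z(s,0)$, we have $w=a(z)+O(|a|^2)$. Hence, uniformly for $s\in J$,
\begin{equation}\label{var}
Z(s,a)-Z(s,0)=\partial_wZ(s,0)\,a(z)+\partial_{\bar w}Z(s,0)\,\overline{a(z)}+O(|a|^2).
\end{equation}
Put $v(s,a):=\partial_sZ/\partial_sZ_1$, a $C^1$ function. Let $\Pi_s(\xi):=\xi-\xi_1v(s,0)$ be the projection of $\C^m$ with kernel $\C\,v(s,0)$, and define the $m\times q$ matrices
$$A(s):=\Pi_s\,\partial_{\bar w}Z(s,0),\qquad B(s):=\Pi_s\,\partial_wZ(s,0).$$
\emph{The matrix $A(s)$ is never zero.} Otherwise the tangent space of $\Gamma$ at $(Z(s,0),0)$ would be a real hyperplane in the complex $p$-plane
$$\{(\lambda v(s,0)+\partial_wZ(s,0)u,\ u):\ \lambda\in\C,\ u\in\C^q\},$$
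and $\Gamma$ would be maximally complex there.

Fix a compact interval $J'$ in the interior of $J$, and put $\Omega:=\Omega(Z_1(\cdot,0),J',\delta/2)$. Since $|Z_1(s,a)-Z_1(s,0)|\leq K|a|$, the translate $\Omega+iK|a|$ lies in $\Omega_a\cap\Omega_0$ for small $a\in W$. So
$$\varphi_a(x):=f_a(x+iK|a|)-f_0(x+iK|a|)$$
belongs to $\A(\Omega)$, and $|\varphi_a|\leq2K$. Let $x=Z_1(s,0)$ be a point of the base of $\Omega$. By Lemma 2 and the estimate $v(s,a)=v(s,0)+O(|a|)$,
\begin{align*}
f_a(x+iK|a|)&=Z(s,a)+\big(x+iK|a|-Z_1(s,a)\big)v(s,0)+O(|a|^2),\\
f_0(x+iK|a|)&=Z(s,0)+iK|a|\,v(s,0)+O(|a|^2).
\end{align*}
The difference is $\Pi_s(Z(s,a)-Z(s,0))+O(|a|^2)$. By \eqref{var}, uniformly on the base,
\begin{equation}\label{phi}
\varphi_a(x)=B(s)\,a(z)+A(s)\,\overline{a(z)}+O(|a|^2),\qquad z=Z(s,0)=f_0(x).
\end{equation}

\medskip\noindent\emph{Step 3. Elimination of $B$.}
Let $T\subset E$ be the tangent space of $V$ at $0$. It is a real hyperplane, so $T+iT=E$ and $H:=T\cap iT$ is a complex hyperplane. Put $N_z:=\{a\in E:a(z)=0\}$. If evaluation at $z$ does not map $H$ onto $\C^q$, then $H+N_z\neq E$, and so $N_z\subset H$. This happens for at most one $z$, because $N_z+N_{z'}=E$ when $z\neq z'$. We can therefore fix $s^0$ in the interior of $J'$ such that evaluation at $z^0:=Z(s^0,0)$ maps $H$ onto $\C^q$. Put $x^0:=Z_1(s^0,0)$.

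For $a\in E$, let $\bar a\in E$ be the map with the conjugate coefficients, so that $\bar a(\bar z)=\overline{a(z)}$. \emph{The vectors $(a(z^0),\bar a)$, $a\in T$, span $\C^q\times E$ over $\C$.} Indeed, for $b\in H$, the vectors attached to $b$ and $ib$ are $(b(z^0),\bar b)$ and $i(b(z^0),-\bar b)$. So the span contains $\C^q\times\{0\}$. It then contains $(0,\bar a)$ for all $a\in T$, and hence $\{0\}\times E$.

Choose $e_1,\dots,e_r\in T$ whose vectors form a basis of $\C^q\times E$. Since $W$ is dense in $V$ near $0$, for each small $t>0$ we can choose $a_{j,t}\in W$ so that $a_{j,t}/t\to e_j$ as $t\to0$. For small $t$, and for $z$ in a fixed small ball $U'$ centered at $z^0$, the vectors $t^{-1}(a_{j,t}(z),\bar a_{j,t})$ still form a basis, with determinant bounded away from $0$. They depend holomorphically on $z$. Given $e\in E$, Cramer's rule yields
$$(0,\bar e)=\sum_{j=1}^rh_{j,t}(z)\,\big(a_{j,t}(z),\bar a_{j,t}\big),$$
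where the functions $h_{j,t}$ are holomorphic and $O(1/t)$ on $U'$.

Shrink the collar $\Omega$ around $x^0$ so that $f_0(\Omega)\subset U'$, and set
$$\psi_t:=\sum_{j=1}^r(h_{j,t}\circ f_0)\,\varphi_{a_{j,t}}\in\A(\Omega).$$
Then $\psi_t=O(1/t)$ on $\Omega$. At a point $x=Z_1(s,0)$ of the base, put $z=Z(s,0)$ and apply the $\C$-linear map $(u,c)\mapsto B(s)u+A(s)c(\bar z)$ to the expansion of $(0,\bar e)$. By \eqref{phi} we get
$$\psi_t(x)=A(s)\,\overline{e(z)}+O(t).$$
Lemma 3 now shows that, \emph{for every $e\in E$, the function $x\mapsto A(s)\overline{e(z)}$ extends holomorphically from the base into $\Omega$ near $x^0$}, continuously up to the base.

\medskip\noindent\emph{Step 4. Reflection.}
Choose an entry $\alpha(s)$ of $A(s)$ with $\alpha(s^0)\neq0$, say in column $l$. Take for $e$ the $l$-th basis vector of $\C^q$, multiplied in turn by $1,z_1,\dots,z_m$. We see that $\alpha,\alpha\bar z_1,\dots,\alpha\bar z_m$ all extend. Shrinking $\Omega$ again and dividing by the extension of $\alpha$, we obtain $g\in\A(\Omega)$ with $g=\overline{f_0}$ on the base.

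By the theorems of Riemann and Carath\'eodory, there is a homeomorphism $\Phi$ from the closed upper half of the unit disc onto $\Omega$, holomorphic in the interior, which maps $[-1,1]$ onto the base. The two maps
$$f_0(\Phi(\eta))\quad(\im\eta\geq0),\qquad\overline{g(\Phi(\bar\eta))}\quad(\im\eta\leq0)$$
agree on the diameter. By Morera's theorem they define a holomorphic map on the unit disc. Its restriction to $(-1,1)$ is a real analytic homeomorphism onto an open subarc of the slice $\Gamma\cap\{w=0\}$. Near a point where its derivative does not vanish, this subarc is a real analytic curve. Since $0\in V$, this contradicts (c), and Theorem 2 is proved. \qed

\section{Proof of Theorem 1}

Discard the components of $\Gamma$ of multiplicity zero. For $\nu\in V$, transversality shows that the current $\Gamma\cap\PP_\nu$ has nonzero multiplicity along every component of the curve $\gamma_\nu$. By condition 3, this current is the boundary of a holomorphic $1$-chain. The support of a boundary is contained in the support of the current it bounds, so $\gamma_\nu$ lies in the closure of the analytic set carrying the chain. This is hypothesis (b) of Theorem 2. Hypotheses (a) and (c) are conditions 2 and 4.

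Theorem 2 and condition 1 show that $\Gamma$ is maximally complex at a dense set of points. Maximal complexity is a closed condition on the tangent space, so it holds everywhere. The theorem of Dolbeault--Henkin and Dinh stated in Section 1 now provides the required $p$-chain. \qed

\section{Remark and open question}

Theorem 2 remains true when $\Gamma$ is only of class $C^{1,\beta}$, with $0<\beta<1$. Lemma 1 uses only that $Z$ is $C^1$. In Lemma 2 one divides by a branch of $(\xi+i\varepsilon)^{1+\beta}$, and the errors in \eqref{var} and \eqref{phi} become $O(|a|^{1+\beta})$. In Lemma 3 the bound on the base becomes $Ct^\beta$. The exponent $2\omega-1$ is then replaced by $(1+\beta)\omega-1$, which is still positive near $x^0$. The argument gives nothing for $\beta=0$.

\begin{question}
Does Theorem 2 hold for submanifolds $\Gamma$ of class $C^1$?
\end{question}

\end{document}
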